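\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathbf C^\infty}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\STEP}[2]{\smallskip\noindent\textit{STEP #1} (#2):}

\begin{document}

\title{Facets of the Wulff crystal and infinite minimal cuts}
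\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimal cuts in $\Z^d$, $d\ge4$, with i.i.d.\ edge capacities that are either bounded away from zero and infinity or given by supercritical bond percolation. We prove that if the associated Wulff crystal has a facet, then almost surely there is a nested family of infinite minimal cuts, asymptotically parallel to the facet, that together use a positive fraction of all edges. In particular, the corresponding disordered Ising ferromagnet then has non-constant ground states. The disorder may be arbitrarily strong. It follows that, for every such law, either the surface tension is differentiable in the coordinate directions or infinite minimal cuts exist.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Motivation}
Large isoperimetric sets of the supercritical percolation cluster have a deterministic shape. This was proved for $\Z^2$ by Biskup, Louidor, Procaccia and Rosenthal~\cite{BLPR}, and in higher dimensions by Gold~\cite{Gold} and Dembin~\cite{Dembin}. The shape is the Wulff crystal of the \emph{flow constant}, the cost per unit area of the cheapest cut with a given orientation. The limit theorems say little about its geometry, and one of the problems left open in~\cite{BLPR} is whether it can have flat portions.

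In statistical mechanics, a facet of the crystal is regarded as the macroscopic trace of a microscopically rigid interface; see Bricmont, El~Mellouki and Fr\"ohlich~\cite{BEF}. In a random medium the most basic microscopic question is whether an infinite interface exists at all. A minimal cut of a large box seeks out favorable regions, and it may leave every bounded set as the box grows. If this happens for all boundary conditions, the ferromagnet with these couplings has only the two constant ground states.

For planar models with non-atomic weights, non-constant ground states correspond to bigeodesics, whose absence is proved, under a moment condition, in the recent preprint~\cite{OpenAI}. In $d\ge4$, Bassan, Gilboa and Peled~\cite{BGP} constructed non-constant ground states when the law of the couplings is sufficiently concentrated. Earlier, Bovier and K\"ulske~\cite{BK} had treated a solid-on-solid approximation. Both arguments are perturbative and start from the flat interface of the pure model.

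In \emph{periodic} media, plane-like minimizers exist in every direction (Caffarelli and de~la~Llave~\cite{CL}), and the singularities of the surface tension are tied to the gaps between them (Chambolle, Goldman and Novaga~\cite{CGN}). That theory relies on the compactness of the torus, which has no counterpart for i.i.d.\ capacities. Indeed, in the harmonic model of Dembin, Elboim, Hadas and Peled~\cite{DEHP}, minimal surfaces of dimension at most four delocalize.

The aim of this paper is to pass from the macroscopic to the microscopic picture without any perturbative assumption. We show that a facet, by itself, forces infinite minimal cuts to exist.

\subsection{Results}
Let $(J_e)$ be i.i.d.\ capacities on the edges of $\Z^d$. We assume throughout that
\begin{equation}\label{E:A}
J_e\in[a,1]\text{ for some }a>0,\quad\text{or}\quad J_e\text{ is Bernoulli}(p)\text{ with }p>p_{\rm c}(\Z^d).
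\end{equation}
Let $\C$ be the unique infinite component formed by the edges of positive capacity, and set $\theta:=\PP(0\in\C)>0$. In the first case, $\C=\Z^d$.

Write $\partial S$ for the edge boundary of $S\subset\Z^d$. We call $S$ a \emph{ground state} if
\begin{equation}
\sum_e J_e\bigl(\1_{\partial S'}(e)-\1_{\partial S}(e)\bigr)\ge0\qquad\text{whenever }|S\triangle S'|<\infty.
\end{equation}
This says exactly that $2\cdot\1_S-1$ is a ground state of the Ising model with couplings~$J$. If, in addition, $\C\cap S$ and $\C\setminus S$ are both infinite, we call $\partial S$ an \emph{infinite minimal cut}.

For a unit vector $\nu$, let $Q^\nu_n$ be a cube of side $n$, centered at the origin, with two faces orthogonal to $\nu$. Let $E_n$ be the set of edges with an endpoint in $Q^\nu_n$. The flow constant is
\begin{equation}\label{E:tau}
\tau(\nu):=\lim_{n\to\infty}\frac1{n^{d-1}}\,\E\min_S\sum_{e\in\partial S\cap E_n}J_e,
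\end{equation}
where $S$ ranges over the sets that agree with $\{x\colon\nu\cdot x>0\}$ outside $Q^\nu_n$. It extends to a norm on $\R^d$, and the \emph{Wulff crystal} is
\begin{equation}
W:=\bigl\{\xi\in\R^d\colon \xi\cdot\nu\le\tau(\nu)\text{ for all }\nu\in\R^d\bigr\}.
\end{equation}
We say that $W$ has a \emph{facet with normal $\nu$} if the face $\{\xi\in W\colon\xi\cdot\nu=\tau(\nu)\}$ has dimension $d-1$. With $\mathrm B(n):=[-n,n]^d\cap\Z^d$, our main result is:

\begin{theorem}[Infinite minimal cuts]\label{T:cuts}
Let $d\ge4$, assume \eqref{E:A} and suppose that $W$ has a facet with normal $\nu$. Then almost surely there is a decreasing family of sets $(S_t)_{t\in\R}$ such that:
\begin{enumerate}
\item each $\partial S_t$ is an infinite minimal cut;
\item for each $t$, $\;n^{-d}\bigl|\mathrm B(n)\cap(S_t\triangle\{x\colon\nu\cdot x>0\})\bigr|\to0$ as $n\to\infty$;
\item the edges of positive capacity in $\bigcup_t\partial S_t$ have positive density.
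\end{enumerate}
Moreover, infinitely many of the sets $S_t\cap\C$ are distinct.
\end{theorem}

The $S_t$ are the level sets of a single function. Call a random field \emph{stationary} if it is a measurable, translation-covariant function of $J$. Write $J_i(x)$ for the capacity of the edge from $x$ to $x+e_i$, and set $\nabla_ih(x):=h(x+e_i)-h(x)$.

\begin{theorem}[Correctors]\label{T:corr}
Under the assumptions of Theorem~\ref{T:cuts}, there is a random function $h\colon\Z^d\to\R$ with a stationary, integrable gradient such that
\begin{equation}
\E\,\nabla h(0)=\nu\qquad\text{and}\qquad\sum_{i=1}^d\E\bigl[J_i(0)|\nabla_ih(0)|\bigr]=\tau(\nu).
\end{equation}
Almost surely, $\{h>t\}$ is a ground state for every $t\in\R$.
\end{theorem}

In the directions of highest symmetry, any failure of differentiability produces a facet. This gives a dichotomy for every law:

\begin{corollary}[Smoothness or infinite cuts]\label{C:dich}
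Let $d\ge4$ and assume \eqref{E:A}. Then at least one of the following holds:
\begin{enumerate}
\item infinite minimal cuts exist almost surely;
\item $W$ has no facet, and $\tau$ is differentiable at $e_1,\dots,e_d$ and at $(1,\dots,1)$.
\end{enumerate}
\end{corollary}

\subsection{Discussion and open problems}
We list what the theorems leave open, and where our tools come from.

\smallskip\noindent(1) \emph{The hypothesis:}
One would like to know that infinite minimal cuts exist for every law, with no assumption on~$W$. We do not achieve this. Nor do we verify the presence of a facet for a specific non-constant law. Facets are expected at weak disorder, and Theorem~\ref{T:cuts} shows that infinite cuts persist at least as long as some facet does.

\smallskip\noindent(2) \emph{Heights:}
We prove that $\nabla h$ is stationary, but not that $h(x)-h(0)-\nu\cdot x$ is tight. In the perturbative regime the conclusions of~\cite{BGP} are thus stronger than ours.

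\smallskip\noindent(3) \emph{Other faces and dimensions:}
The normal $\nu$ need not be rational, although we expect that it always is. The proof needs a face of full dimension $d-1$. It uses $d\ge4$ through the inequality $\rho^{(d-1)/2}\ll\rho^{d-2}$, which compares the energy fluctuations of a piece of surface of size $\rho$ with the cost of a step across it.

\smallskip\noindent(4) \emph{Sources of the method:}
Calibrating flows and penalized cell problems are standard in homogenization. Our concentration input is an inequality of Maurey~\cite{Maurey}. The treatment of overhangs in Lemma~\ref{L:poincare} borrows an idea from monotonicity testing (Erg\"un et al.~\cite{EKKRV}). The singular-integral step in Section~\ref{S:gap} is the argument behind Allard's strong constancy lemma~\cite{Allard}; see also De~Philippis and Rindler~\cite{DR}.

\subsection{Outline}
We construct nearly optimal functions $h$ and pass to a limit. The danger is that their level surfaces collect into thick, widely separated bundles, so that the limit is constant. We rule this out by studying the gap $\{t<h\le t+H\}$ for a large but fixed $H$.

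In Section~\ref{S:flows} we represent the points of $W$ by stationary flows and introduce a weak confining potential. In Section~\ref{S:conc} we show that, under this potential, the \emph{average} thickness of the gap over a large square is close to~$H$. Section~\ref{S:flat} shows that on a facet the confinement costs very little. In Section~\ref{S:gap} we use the facet again. The difference of two flows representing points of the facet runs parallel to it and can hardly cross a nearly optimal surface. Its flux through the gap is therefore almost conserved, which forces the thickness to be close to $H$ at \emph{most individual points}. The theorems follow in Section~\ref{S:main}.

\subsection{General notation}
We set $m:=d-1\ge3$ and write $x=(y,z)\in\Z^m\times\Z$. The last direction is called vertical. For a field $f$ on edges, $f_i(x)$ is its value on the edge from $x$ to $x+e_i$, and
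\[
\dv f(x):=\sum_i\bigl(f_i(x)-f_i(x-e_i)\bigr).
\]
Relations such as $|f|\le J$ are meant edge by edge. Under an expectation, $J|\nabla h|$ abbreviates $\sum_iJ_i(0)|\nabla_ih(0)|$, and similarly for $|\nabla h|$ and $f\cdot\nabla h$. The shift of the environment by $k\in\Z^d$ is $\sigma_k$. Constants $C,c>0$ may depend on $d$, the law of $J$ and $\nu$.

\section{Stationary Flows}\label{S:flows}

\subsection{The cell formula}
We need two known facts:
\begin{enumerate}
\item The limit \eqref{E:tau} exists and its homogeneous extension is a norm \cite{Kesten,RT,Gold}.
\item The minimizer in \eqref{E:tau} can be chosen so that $\E|\partial S\cap E_n|\le Cn^{d-1}$.
\end{enumerate}
The second fact is immediate if $J_e\ge a$. For percolation it is Zhang's bound~\cite{Zhang} on the size of minimal cutsets, in the version for tilted cylinders given by Dembin~\cite{DembinLip}.

\begin{lemma}\label{L:cell}
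For $\kappa\in[0,1]$ and $\nu\in\R^d$, let $\tau_\kappa(\nu):=\inf_\chi\E[(J+\kappa)|\nu+\nabla\chi|]$, where $\chi$ ranges over integrable stationary functions on $\Z^d$. Then $\tau_0(\nu)=\tau(\nu)$ and $\tau_\kappa(\nu)\le\tau(\nu)+C\kappa$.
\end{lemma}

\begin{proof}
We may assume $|\nu|_2=1$ and $\nu_d>0$. Let $\mathbb H:=\{x\colon\nu\cdot x>0\}$ and let $S$ be the minimizer from fact~(2). With $\varphi(\cdot\,;J):=\1_S-\1_{\mathbb H}$, define
\[
\chi(x):=n^{1-d}\sum_{k\in\Z^d}\varphi(x-k;\sigma_kJ).
\]
The sum of $\nabla_i\1_{\mathbb H}$ over the edges of $E_n$ in direction $i$ equals $\nu_in^{d-1}+O(n^{d-2})$. Hence, up to an error $O(1/n)$, the field $\nu+\nabla\chi$ is $n^{1-d}$ times the sum of all translates of $\1_{E_n}\nabla\1_S$. The triangle inequality gives $\tau_\kappa(\nu)\le\tau(\nu)+C\kappa$ as $n\to\infty$.

For the bound $\tau\le\tau_0$ it suffices to consider bounded $\chi$. Put $h(x):=\nu\cdot x+\chi(x)$ and $F(t):=\E[J|\nabla\1_{\{h>t\}}|]$. Then $F$ has bounded support and $\int F=\E[J|\nabla h|]$. For $t\in[0,\nu_d]$, replacing $\{h>t\}$ by $\mathbb H$ outside $Q_n^\nu$ changes $O(n^{d-2})$ edges of the cut in $E_n$. The expected minimum in \eqref{E:tau} is thus at most
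\[
\frac1{\nu_d}\int_0^{\nu_d}\sum_{x\in Q_n^\nu}F(t-\nu\cdot x)\dd t+O(n^{d-2})=n^{d-1}\int F+O(n^{d-2}),
\]
where we summed along vertical lines first.
\end{proof}

\begin{lemma}\label{L:flow}
For each $\xi\in W$ there is a stationary field $f^\xi$ with $|f^\xi|\le J$, $\dv f^\xi=0$ and $\E f^\xi=\xi$.
\end{lemma}

\begin{proof}
The fields $\nu+\nabla\chi$, evaluated at the origin, form a subspace of $L^1(\PP)^d$. By Lemma~\ref{L:cell}, the linear functional $G\mapsto\xi\cdot\E G$ is dominated on this subspace by the seminorm $\E[J|G|]$. A Hahn--Banach extension has the form $G\mapsto\E[f\cdot G]$ with $|f|\le J$. It vanishes on gradients, so $\dv f=0$. Testing it on constants gives $\E f=\xi$.
\end{proof}

We fix such flows, with $f^0:=0$. From now on we also fix $\nu$. After permuting and reflecting coordinates and rescaling, we may assume $\nu_d=1$. Set $\ell(x):=\nu\cdot x$ and $v_i:=e_i-\nu_ie_d$ for $i\le m$. The $v_i$ form a basis of $\nu^\perp$.

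\subsection{A confining potential}
For $\mu\in(0,\frac12]$ and $w\ge1$, define the convex function $V$ by $V(0)=0$ and
\begin{equation}
V'(s):=\mu\max\bigl\{-1,\min\{1,s/w\}\bigr\}.
\end{equation}
Then $V'$ is Lipschitz with constant $\lambda:=\mu/w$. For $\kappa\in[0,1]$, set
\begin{equation}\label{E:G}
G(\kappa,\mu,w):=\inf_\chi\E\bigl[(J+\kappa)|\nu+\nabla\chi|+V(\chi(0))\bigr],
\end{equation}
again over integrable stationary $\chi$.

\begin{lemma}\label{L:pen}
The infimum in \eqref{E:G} is attained. If $\chi$ is a minimizer and $h:=\ell+\chi$, there is a stationary field $f$ with
\begin{equation}\label{E:EL}
|f|\le J+\kappa,\qquad f\,\nabla h=(J+\kappa)|\nabla h|,\qquad\dv f=V'(\chi).
\end{equation}
Moreover, $G(\kappa,\mu,w)\le\nu\cdot\E f$ and $|\chi|\le w+C\mu^{-2}$.
\end{lemma}

\begin{proof}
A minimizing sequence is bounded in $L^1$. By Koml\'os' theorem, the Ces\`aro means of a subsequence converge almost surely. Convexity and Fatou's lemma show that the limit is a minimizer. Both terms in \eqref{E:G} are continuous convex functionals on $L^1$, so the sum and chain rules for subdifferentials give \eqref{E:EL}. Consequently,
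\[
G(\kappa,\mu,w)=\nu\cdot\E f-\E\bigl[\chi V'(\chi)-V(\chi)\bigr]\le\nu\cdot\E f.
\]

Suppose that $\chi(0)>t:=w+|\nu|_1r$ for an integer $r$, and let $S:=\{h>t\}$. Then $\dv f=\mu$ on $S\cap\mathrm B(r)$. By \eqref{E:EL}, $f$ points into $S$ on $\partial S$. Set $a_k:=|S\cap\mathrm B(k)|$. Summing $\dv f$ over $S\cap\mathrm B(k)$ gives $\mu a_k\le2(a_{k+1}-a_k)$ for $k\le r$. As $a_0=1$, we obtain $(1+\mu/2)^r\le(2r+1)^d$, and so $r\le C\mu^{-2}$. The lower bound on $\chi$ is symmetric.
\end{proof}

\section{Concentration Estimates}\label{S:conc}

Nothing in this section uses the presence of a facet.

\subsection{Key propositions}
A \emph{profile} is a function $h=\ell+\chi$ with $\chi$ bounded and stationary. We associate with it
\begin{equation}
\fe(h):=\E[J|\nabla h|]-\tau(\nu)\ge0,\qquad\fa(h):=1+\E|\nabla h|,\qquad\fb(h):=2+\|\chi\|_\infty,
\end{equation}
and the horizontal modulus of continuity
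\begin{equation}
\omega_h(\rho):=1+\max\bigl\{\E|h(x)-h(0)|\colon x=(y,z),\ |y|_\infty\le\rho,\ |\ell(x)|\le1\bigr\}.
\end{equation}
Note that $\omega_h(\rho)\le C\rho\,\fa(h)$ for $\rho\ge1$.

We will treat all level sets of $h$ at once. Let $u(x,t):=\1_{\{h(x)>t\}}$, extended to $x\in\R^d$ as a constant on the unit cubes centered at lattice points. This function is \emph{covariant}, in the sense that $u(x+k,t+\ell(k);J)=u(x,t;\sigma_kJ)$ for $k\in\Z^d$. For covariant $F$, set
\begin{equation}
\|F\|:=\E\int_\R\int_{[0,1)^d}|F(x,t)|\dd x\dd t.
\end{equation}
This norm is invariant under the translations $\Theta_vF:=F(\cdot+v,\cdot)$, $v\in\R^d$. Let $P_s$ be the average of $\Theta_v$ over $v=\sum_{i\le m}s_iv_i$ with $s_i\in[0,s]$. Let $Q_s$ be the average of $\Theta_{re_d}$ over $r\in[0,s]$. We write $u_s:=P_sQ_su$.

The first proposition bounds homogenized energies by the actual energy of a profile.

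\begin{proposition}[Comparison of energies]\label{P:comp}
Let $h$ be a profile, let $\rho\in\N$ and set $\eta:=\fa(h)\rho^{-m/2}\sqrt{\log\fb(h)}$.
\begin{enumerate}
\item Let $\kappa\in[0,1]$ and $\mu>0$. If $f$ is stationary, $|f|\le J+\kappa$ and $|\dv f|\le\mu$, then
\[
\nu\cdot\E f\le\E[(J+\kappa)|\nabla h|]+C\mu\,\omega_h(\rho)+C\eta.
\]
\item For all $s\ge1$,
\[
\|\tau(\nabla u_s)\|\le\E[J|\nabla h|]+Cs^{-1}\omega_h(\rho)+C\eta.
\]
\end{enumerate}
\end{proposition}

Next, let $\hP$ be the joint law of $J$ and an independent level $t$, uniform on $[0,1)$. Since $\nu_d=1$, every covariant $F\ge0$ on $\Z^d\times\R$ obeys
\begin{equation}\label{E:MT}
\hE\sum_{z\in\Z}F\bigl((y,z),t\bigr)=\E\int_\R F(0,t)\dd t,\qquad y\in\Z^m.
\end{equation}
The law of such column sums is $1$-periodic in $t$, and so under $\hP$ it is invariant under shifts of $y$. For $H\in\N$, define the \emph{gap} and its \emph{thickness} by
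\begin{equation}\label{E:T}
A:=\{x\colon t<h(x)\le t+H\},\qquad T(y):=\sum_z\1_A(y,z).
\end{equation}
By \eqref{E:MT}, $\hE\,T(y)=H$. A \emph{$\rho$-square} is a translate of $[0,\rho)^m\cap\Z^m$.

\begin{proposition}[Average thickness]\label{P:vol}
Let $h=\ell+\chi$, where $\chi$ minimizes \eqref{E:G}, and suppose $w\ge2H+2$. Then for every $\rho$-square $B$,
\begin{equation}
\hE\Bigl|\rho^{-m}\sum_{y\in B}T(y)-H\Bigr|\le4+\frac{8\sqrt{\fa(h)}}{\lambda\rho^{m/2}}+3H\,\PP\bigl(|\chi(0)|\ge w/2\bigr).
\end{equation}
\end{proposition}

\subsection{An entropy bound}
Both propositions rest on the following principle. Little can be gained by choosing a minimization problem after seeing the environment, provided the choice has small Shannon entropy.

\begin{lemma}\label{L:ent}
Let $E$ be a finite set of edges and put $\cp(S):=\sum_{e\in\partial S\cap E}(J_e+\kappa)$. Let $\mathcal S$ be a finite family of sets and let $\beta_k\colon\mathcal S\to\R$ be finitely many deterministic functions. Define the numbers
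\[
M_k:=\E\min_{S\in\mathcal S}\bigl(\cp(S)+\beta_k(S)\bigr).
\]
Then for every random $S\in\mathcal S$ and every random index $Y$,
\begin{equation}
\E M_Y\le\E\bigl[\cp(S)+\beta_Y(S)\bigr]+2\sqrt{\E|\partial S\cap E|\,\Ent(Y)}.
\end{equation}
\end{lemma}

\begin{proof}
Maurey~\cite{Maurey} showed that, for independent $J_e\in[0,1]$ and convex $F\colon\R^E\to\R$,
\[
\E\exp\Bigl(\inf_{j\in\R^E}\bigl\{F(j)+\tfrac14|J-j|_2^2\bigr\}\Bigr)\;\E\, e^{-F(J)}\le1.
\]
Apply this to $F:=-r\min_S(\cp(S)+\beta_k(S))$, with $r>0$. This is a maximum of affine functions, and by Jensen's inequality $\E e^{-F}\ge e^{rM_k}$. Computing the infimum for each affine function, we get $\E e^{rX_k}\le1$, where
\[
X_k:=\max_{S\in\mathcal S}\bigl(M_k-\cp(S)-\beta_k(S)-r|\partial S\cap E|\bigr).
\]
With $\pi_k:=\PP(Y=k)$, another use of Jensen's inequality gives
\[
\E[rX_Y+\log\pi_Y]\le\log\E\sum_k\pi_ke^{rX_k}\le0.
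\]
Thus $\E X_Y\le\Ent(Y)/r$. It remains to optimize over $r$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{P:comp}]
Let $L$ be a large multiple of $\rho$ and set
\[
\Lambda:=\bigl\{x=(y,z)\colon y\in[0,L)^m,\ 0\le\ell(x)<L\bigr\},
\]
so that $|\Lambda|=L^d$. Let $E$ be the set of edges with both endpoints in $\Lambda$.

\STEP{1}{A deterministic functional}
Let $\mathcal F_\mu$ be the set of random fields $f$, not necessarily stationary, that vanish off $E$ and obey $|f|\le J+\kappa$ and $|\dv f|\le\mu$. For $S\subset\Lambda$ define
\[
\mathcal N_\mu(S):=\sup_{f\in\mathcal F_\mu}\sum_e\E[f(e)]\,\nabla\1_S(e).
\]
Summation by parts gives $|\mathcal N_\mu(S)-\mathcal N_\mu(Y)|\le\mu|S\triangle Y|$. It also gives
\[
\cp(S)+\mu|S\triangle Y|\ge\sum_ef(e)\nabla\1_Y(e),\qquad f\in\mathcal F_\mu.
\]
So the functions $\beta_Y(S):=\mu|S\triangle Y|$, indexed by $Y\subset\Lambda$, have $M_Y\ge\mathcal N_\mu(Y)$. By Lemma~\ref{L:ent}, any random $S,Y\subset\Lambda$ satisfy
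\begin{equation}\label{E:N1}
\E\mathcal N_\mu(S)\le\E\cp(S)+2\mu\,\E|S\triangle Y|+2\sqrt{\E|\partial S\cap E|\,\Ent(Y)}.
\end{equation}

\STEP{2}{Coarse graining}
Partition $[0,L)^m$ into $\rho$-squares. For $x=(y,z)\in\Lambda$, let $x^*$ be the vertex that lies over the first corner of the square containing $y$ and has $\lfloor\ell(x^*)\rfloor=\lfloor\ell(x)\rfloor$. Put
\[
S_t:=\{x\in\Lambda\colon h(x)>t\},\qquad Y_t:=\{x\in\Lambda\colon h(x^*)>t\}.
\]
Then $\int\E|S_t\triangle Y_t|\dd t\le L^d\omega_h(\rho)$ and $\int\E|\partial S_t\cap E|\dd t\le L^d\fa(h)$.

The set $Y_t$ is determined by the $(L/\rho)^m$ corner columns. Each column is determined by the state of its lowest vertex and by the events $\{e\in\partial S_t\}$ for its vertical edges $e$. The probability $p_e(t)$ of such an event vanishes outside an interval of length $2\fb(h)$, and $\int p_e\dd t\le\fa(h)$. The entropy of an event of probability $p$ is at most $p(1-\log p)$. By concavity, its integral over $t$ is at most $C\fa(h)\log\fb(h)$. Therefore
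\[
\int\Ent(Y_t)\dd t\le CL^d\rho^{-m}\fa(h)\log\fb(h)+o(L^d).
\]
We integrate \eqref{E:N1} over $t$ and apply the Cauchy--Schwarz inequality to get
\begin{equation}\label{E:N2}
\limsup_{L\to\infty}L^{-d}\int\E\mathcal N_\mu(S_t)\dd t\le\E[(J+\kappa)|\nabla h|]+2\mu\,\omega_h(\rho)+C\eta.
\end{equation}

\STEP{3}{Proof of (1)}
Multiply $f$ by a cutoff that vanishes off $E$, equals one at distance more than $\sqrt L$ from $\Lambda^{\rm c}$, and has increments $O(L^{-1/2})$. For large $L$ the product lies in $\mathcal F_{2\mu}$. Since $\int\E\nabla\1_{\{h>t\}}\dd t=\nu$, the left side of \eqref{E:N2}, with $2\mu$ in place of $\mu$, is at least $\nu\cdot\E f$.

\STEP{4}{Proof of (2)}
The operator $P_sQ_s$ averages over a parallelepiped of size $s$. Hence
\[
\partial_iu_s(x,t)=\sum_{e\text{ in direction }i}k_e(x)\,\nabla\1_{\{h>t\}}(e),
\]
where each $k_e$ is a probability density on $\R^d$ supported within distance $Cs$ of $e$. If $e$ and $e'$ share a vertex, then $\int|k_e-k_{e'}|\le C/s$.

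Let $\Lambda^\circ\subset\R^d$ consist of the points at distance more than $C's$ from $\Z^d\setminus\Lambda$, with $C'$ large. Given a simple function $\xi\colon\R^d\to W$ that vanishes off $\Lambda^\circ$, set
\[
f(e):=\int k_e(x)f^{\xi(x)}(e)\dd x.
\]
Each $f^{\xi(x)}$ is divergence-free, so $f\in\mathcal F_{C/s}$ with $\kappa=0$. Moreover,
\[
\sum_e\E[f(e)]\nabla\1_{S_t}(e)=\int\xi\cdot\nabla u_s\dd x.
\]
Taking the supremum over $\xi$ gives $\mathcal N_{C/s}(S_t)\ge\int_{\Lambda^\circ}\tau(\nabla u_s)\dd x$. Now apply \eqref{E:N2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:vol}]
Set $k(s):=\lambda^{-1}(V'(s+1)-V'(s))$. This function is unimodal, has bounded support and values in $[0,1]$, and equals one on $[-w,w-1]$. Define
\[
N_t(y):=\sum_zk\bigl(t-\ell(y,z)\bigr)\1_{\{h(y,z)>t\}},\qquad N_t(B):=\sum_{y\in B}N_t(y).
\]

\STEP{1}{Concentration of $N_t(B)$}
Fix $t$ and a large multiple $L$ of $\rho$, and let
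\[
\Lambda:=\{x\colon y\in[0,L)^m,\ |\ell(x)-t|\le\fb(h)+w\}.
\]
Let $E$ be the set of edges with an endpoint in $\Lambda$, and let $\mathcal S$ consist of the sets that agree with $\{\ell>t\}$ off $\Lambda$. Let $S\in\mathcal S$ agree with $\{h>t\}$ on $\Lambda$. All but $O(L^{m-1})$ edges of $E$ have $\nabla\1_S=\nabla\1_{\{h>t\}}$. Thus \eqref{E:EL} and summation by parts give, for all $S'\in\mathcal S$,
\begin{equation}\label{E:cal}
\cp(S')\ge\cp(S)-\sum_xV'(h-\ell)(\1_{S'}-\1_S)-O(L^{m-1}).
\end{equation}

Partition $[0,L)^m$ into $\rho$-squares and let $\zeta$ assign a value $\zeta_B\in\{0,1\}$ to each square. We regard $\zeta$ as a function on $\Lambda$ and put
\[
\beta_\zeta(S'):=\sum_{x\in S'\cap\Lambda}V'\bigl(t+\zeta(x)-\ell(x)\bigr).
\]
In particular, $\beta_\zeta(S)=\beta_0(S)+\lambda\sum_B\zeta_BN_t(B)$. Since $V'$ is non-decreasing and $\lambda$-Lipschitz,
\[
\bigl(V'(t+\zeta-\ell)-V'(h-\ell)\bigr)(\1_{S'}-\1_S)\ge-\lambda\1_{\{t<h\le t+1\}}\qquad\text{on }\Lambda.
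\]
Let $Z_t$ be the number of $x\in\Lambda$ with $t<h(x)\le t+1$. For deterministic $\zeta$, \eqref{E:cal} now yields
\[
M_\zeta\ge\E[\cp(S)+\beta_0(S)]+\lambda\sum_B\zeta_B\,\E N_t(B)-\lambda\,\E Z_t-O(L^{m-1}).
\]
Apply Lemma~\ref{L:ent} with the random choice $\zeta_B:=\1_{\{N_t(B)<\E N_t(B)\}}$, whose entropy is at most $(L/\rho)^m$. This gives
\[
\frac\lambda2\sum_B\E|N_t(B)-\E N_t(B)|\le\lambda\,\E Z_t+2\sqrt{(L/\rho)^m\,\E|\partial S\cap E|}+O(L^{m-1}).
\]
We integrate over $t\in[0,1)$, use \eqref{E:MT} and let $L\to\infty$ to obtain
\begin{equation}\label{E:Nconc}
\rho^{-m}\,\hE|N_t(B)-\E N_t(B)|\le2+\frac{4\sqrt{\fa(h)}}{\lambda\rho^{m/2}}.
\end{equation}

\STEP{2}{From $N_t$ to the thickness}
The same bound holds for $N_{t+H}$, and $\E N_{t+H}=\E N_t$. So it is enough to compare $T-H$ with $N_t-N_{t+H}$. Both vanish if $h$ is replaced by $\ell$, and subtracting that case gives
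\begin{multline*}
(N_t-N_{t+H})-(T-H)=-\sum_z\bigl(1-k(t-\ell)\bigr)\1_A\\
+\sum_z\bigl(k(t-\ell)-k(t+H-\ell)\bigr)\bigl(\1_{\{h>t+H\}}-\1_{\{\ell>t+H\}}\bigr).
\end{multline*}
A term in either sum is non-zero only if $|\chi|\ge w-H-1\ge w/2$. Also, $\int|k(s)-k(s+H)|\dd s\le2H$. By \eqref{E:MT}, the right side has absolute mean at most $3H\,\PP(|\chi(0)|\ge w/2)$. Together with \eqref{E:Nconc}, this proves the claim.
\end{proof}

\section{The Cost of Confinement}\label{S:flat}

From now on we assume that $W$ has a facet with normal $\nu$. We fix a point $\xi_0$ in its relative interior. The main result of this section is:

\begin{proposition}[Cheap confinement]\label{P:cheap}
For each $\epsilon>0$ there is $C_\epsilon<\infty$ such that, for all $\delta,\mu\in(0,\frac12]$ and $w\ge1$,
\begin{equation}
G(\delta,\mu,w)\le\tau(\nu)+C\delta+C_\epsilon\,\mu\,\delta^{-\epsilon}.
\end{equation}
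\end{proposition}

\subsection{Flatness of level sets}
For a small $c_0>0$, the points $\xi_0\pm c_0v_i$ lie in the facet, and $\xi_0-c_0e_d$ lies in the convex hull of the facet and the origin. Hence
\begin{equation}\label{E:cone}
\tau(q)-\xi_0\cdot q\ge c\Bigl(\sum_{i\le m}|q\cdot v_i|+(q_d)_-\Bigr),\qquad q\in\R^d.
\end{equation}
For a profile $h$, set
\begin{equation}
X_h(s):=\|\tau(\nabla u_s)-\xi_0\cdot\nabla u_s\|=\|\tau(\nabla u_s)\|-\tau(\nu).
\end{equation}
The equality holds because $\E\iint\nabla u_s\dd x\dd t=\nu$. A number is called \emph{dyadic} if it has the form $2^j$ with $j\in\Z$.

\begin{lemma}\label{L:poincare}
Let $h$ be a profile, let $R\ge1$ be dyadic and set $K:=\fa(h)+\sum_ssX_h(s)$, where the sum is over dyadic $s\in[1,R]$. Then $\omega_h(R)\le CK\log(2R)$.
\end{lemma}

\begin{proof}
Note that $\|(\Theta_v-1)u\|\le C\fa(h)|v|$ for all $v\in\R^d$.

\STEP{1}{Vertical averages}
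By \eqref{E:cone},
\[
\|v_i\cdot\nabla u_s\|+\|(\partial_du_s)_-\|\le CX_h(s).
\]
Let $1\le s<r\le R$ be dyadic. We have $P_{2s}=P_s\prod_i\frac12(1+\Theta_{sv_i})$, and $Q_r$ is an average of translates of $Q_s$. Therefore
\[
\|(P_s-P_{2s})Q_ru\|\le CsX_h(s).
\]
Summing over $s$ and using $\|(1-P_1)u\|\le C\fa(h)$, we get $\|Q_ru-u_r\|\le CK$. It follows that
\begin{equation}\label{E:hor}
\|(\Theta_v-1)Q_Ru\|\le CK\qquad\text{for }v=\sum_iy_iv_i,\ |y|_\infty\le R.
\end{equation}
It also follows that $D_r:=((1-\Theta_{re_d})Q_ru)_+$ obeys $\|D_r\|\le CK$ for dyadic $r\in[1,R]$. For $r<1$ we use the trivial bound $\|D_r\|\le C\fa(h)r$.

\STEP{2}{Overhangs}
Call $x$ \emph{bad} at level $t$ if, for some dyadic $r\le R$, either
\[
u(x)=1\text{ and }Q_ru(x)\le\tfrac34,\qquad\text{or}\qquad u(x)=0\text{ and }Q_ru(x-re_d)\ge\tfrac14.
\]
Both averages tend to $u(x)$ almost everywhere as $r\to0$. As $r$ doubles, the first one decreases by at most $\frac12D_r(x)$ and the second one increases by at most $\frac12D_r(x-2re_d)$. Hence
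\begin{equation}\label{E:bad}
\|\1_{\rm bad}\|\le4\sum_{r<R}\|D_r\|\le CK\log(2R).
\end{equation}
Suppose that $u(x)=1$ and $u(x+ge_d)=0$ for some $g\in(0,R]$. Then at least one of these two points is bad. Indeed, $u$ takes one of its two values on at least half of the segment between them, and there is a dyadic $r\le R$ in $[g,2g)$.

\STEP{3}{Removing the average}
Let $v$ be as in \eqref{E:hor} and let $I$ be a vertical segment of length $R$. By STEP~2, the function $(\Theta_v-1)u$ cannot take both signs on the set of $x\in I$ for which neither $x$ nor $x+v$ is bad. Thus
\[
Q_R\bigl|(\Theta_v-1)u\bigr|\le\bigl|Q_R(\Theta_v-1)u\bigr|+2Q_R(1+\Theta_v)\1_{\rm bad}.
\]
By \eqref{E:hor} and \eqref{E:bad}, $\|(\Theta_v-1)u\|\le CK\log(2R)$. Finally, a lattice point $x=(y,z)$ equals $\sum_iy_iv_i+\ell(x)e_d$, and $\E|h(x)-h(0)|=\|(\Theta_x-1)u\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:cheap}}
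We first find a nearly optimal profile of polynomial height. We then show that it is much flatter than this bound suggests.

\STEP{1}{A first profile}
For $\gamma\in(0,\frac12]$, let $h$ be the profile given by a minimizer for $G(\delta,\gamma^2,1)$. Comparison with $\chi=0$ shows that $\fa(h)\le C/\delta$, and Lemma~\ref{L:pen} gives $\fb(h)\le C\gamma^{-4}$. Apply Proposition~\ref{P:comp}(1) to this $h$, with $\rho:=\lceil\gamma^{-1/2}\rceil$ and with the field $f$ that Lemma~\ref{L:pen} provides for $G(\delta,\gamma,1)$. We get
\[
G(\delta,\gamma,1)\le G(\delta,\gamma^2,1)+C\delta^{-1}\sqrt\gamma.
\]
Since $V(s)\le\gamma|s|$, we have $G(\delta,\gamma,1)\to\tau_\delta(\nu)$ as $\gamma\to0$. Iterating the last display and invoking Lemma~\ref{L:cell}, we conclude that $G(\delta,\delta^4,1)\le\tau(\nu)+C\delta$.

For the rest of the proof, let $h$ be the profile given by a minimizer for $G(\delta,\delta^4,1)$. As $\fe(h)\ge0$,
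\begin{equation}\label{E:first}
\fe(h)\le C\delta,\qquad\fa(h)\le C,\qquad\fb(h)\le C\delta^{-8}.
\end{equation}

\STEP{2}{Bootstrap}
Let $1\le s\le128/\delta$ and take $\rho:=\lceil s^{2/3}\rceil$ in Proposition~\ref{P:comp}(2). Since $m\ge3$, we have $s\rho^{-m/2}\le1$. So \eqref{E:first} yields
\[
sX_h(s)\le C\omega_h\bigl(\lceil s^{2/3}\rceil\bigr)+C\sqrt{\log(1/\delta)}.
\]
Rounding $R$ up to a dyadic number, we deduce from Lemma~\ref{L:poincare} that
\[
\omega_h(R)\le C\log^3(1/\delta)\,\omega_h(4R^{2/3}),\qquad1\le R\le64/\delta.
\]
Apply this $j$ times, starting from $R=1/\delta$, and finish with $\omega_h(\rho)\le C\rho$. The result is
\[
\omega_h(1/\delta)\le C_j\log^{3j}(1/\delta)\,\delta^{-(2/3)^j}.
\]
Hence $\omega_h(1/\delta)\le C_\epsilon\delta^{-\epsilon}$ for every $\epsilon>0$.

\STEP{3}{Conclusion}
Apply Proposition~\ref{P:comp}(1) once more, now with $\rho:=\lfloor1/\delta\rfloor$ and with the field $f$ that Lemma~\ref{L:pen} provides for $G(\delta,\mu,w)$. By \eqref{E:first}, $\E[(J+\delta)|\nabla h|]\le\tau(\nu)+C\delta$ and $\eta\le C\delta$. The claim follows.\qed

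\section{Constancy of the Gap}\label{S:gap}

With $c_0$ as in Section~\ref{S:flat}, set
\begin{equation}
\xi_i:=\xi_0+c_0v_i,\qquad g^i:=c_0^{-1}\bigl(f^{\xi_i}-f^{\xi_0}\bigr),\qquad i=1,\dots,m.
\end{equation}
Each $g^i$ is bounded, stationary and divergence-free, with mean $v_i$. Define
\begin{equation}
\varepsilon(s):=\max_F\,\E\Bigl|\frac1s\sum_{k=0}^{s-1}F(ke_d)-\E F(0)\Bigr|,\qquad s\in\N,
\end{equation}
where $F$ ranges over $\1_{\C}$ and the components $g^i_j$. The vertical shift is ergodic, so $\varepsilon(s)\to0$ as $s\to\infty$. We have no rate for this convergence. None is needed, because the fields $g^i$ do not depend on the profile.

\begin{proposition}[Gaps are rarely empty]\label{P:gap}
Let $h$ be a profile, let $H,s,\rho\in\N$ and let $R\ge\rho$. With $A$ and $T$ as in \eqref{E:T} and $B$ a $\rho$-square, put
\[
\gamma:=\frac1H\,\hE\Bigl|\rho^{-m}\sum_{y\in B}T(y)-H\Bigr|.
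\]
Then the number $T^\infty(y):=\sum_z\1_{A\cap\C}(y,z)$ obeys
\begin{equation}\label{E:gap}
\hP\bigl(T^\infty(0)=0\bigr)\le C\Bigl(\varepsilon(s)+\frac{s\,\fa(h)}H+\frac{R\,\fe(h)}H+\frac\rho R+\gamma\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $\alpha:=\varepsilon(s)+s\,\fa(h)/H$. By \eqref{E:MT},
\begin{equation}\label{E:area}
\hE\sum_z|\nabla_j\1_A(y,z)|\le2\fa(h),\qquad j=1,\dots,d.
\end{equation}

\STEP{1}{Column sums are proportional to the thickness}
Let $F$ be one of the fields in the definition of $\varepsilon(s)$, and let $F_s(x):=s^{-1}\sum_{k<s}F(x+ke_d)$. Summation by parts in $z$ gives
\[
\Bigl|\sum_z(F-F_s)\1_A\Bigr|\le Cs\sum_z|\nabla_d\1_A|.
\]
Also, $\hE\sum_z|F_s-\E F|\1_A\le H\varepsilon(s)$ by \eqref{E:MT}. Therefore
\begin{equation}\label{E:col}
\hE\Bigl|\sum_z(F\1_A)(y,z)-T(y)\,\E F\Bigr|\le C\alpha H.
\end{equation}
In particular, the fluxes $\Phi_{ij}(y):=\sum_z(g^i_j\1_A)(y,z)$, $i,j\le m$, satisfy
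\begin{equation}\label{E:Phi}
\hE\bigl|\Phi_{ij}(y)-\1_{\{i=j\}}T(y)\bigr|\le C\alpha H.
\end{equation}

\STEP{2}{The fluxes are almost conserved}
For $\xi$ in the facet, the quantity
\[
J|\nabla\1_{\{h>t\}}|-f^\xi\,\nabla\1_{\{h>t\}}
\]
is non-negative on every edge. Summed over the $d$ directions at the origin and integrated over $t\in\R$, it has mean $\E[J|\nabla h|]-\xi\cdot\nu=\fe(h)$. Now $c_0g^i\nabla\1_{\{h>t\}}$ is the difference of two such quantities. Hence \eqref{E:MT} gives
\[
\hE\sum_z\sum_{j\le d}|g^i_j\nabla_j\1_A|\le C\fe(h).
\]
As $\dv g^i=0$, we have
\[
\dv(g^i\1_A)(x)=\sum_{j\le d}(g^i_j\nabla_j\1_A)(x-e_j).
\]
Summing this over a column, in which the vertical differences on the left cancel, we obtain
\begin{equation}\label{E:cons}
\hE\Bigl|\sum_{j\le m}\bigl(\Phi_{ij}(y)-\Phi_{ij}(y-e_j)\bigr)\Bigr|\le C\fe(h).
\end{equation}

\STEP{3}{An equation in the continuum}
Extend all functions on $\Z^m$ to $\R^m$ as constants on unit cubes, and set $U(y):=T(Ry)/H-1$. A difference $\phi(y)-\phi(y-e_j)$ is the $j$-th partial derivative of $\int_0^1\phi(y-re_j)\dd r$. For $\phi=T$, this average differs from $T$ by at most $2\fa(h)$ in mean, by \eqref{E:area}. So \eqref{E:Phi} and \eqref{E:cons} show that, in the sense of distributions,
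\begin{equation}\label{E:U}
\partial_iU=\sum_{j\le m}\partial_j\Psi_{ij}+\psi_i,\qquad i=1,\dots,m.
\end{equation}
Here $\Psi_{ij}$ and $\psi_i$ are bounded random functions with
\[
\hE|\Psi_{ij}(y)|\le C\alpha\qquad\text{and}\qquad\hE|\psi_i(y)|\le CR\,\fe(h)/H.
\]

\STEP{4}{Solving for $U$}
Let $\mathcal B_r\subset\R^m$ be the ball of radius $r$ about the origin. Let $\varphi$ be a smooth function supported in $\mathcal B_3$ and equal to one on $\mathcal B_2$. If $\Gamma$ is the fundamental solution of the Laplacian on $\R^m$, then $\varphi U=\sum_i\partial_i\Gamma*\partial_i(\varphi U)$. By \eqref{E:U}, on $\mathcal B_1$ we thus have
\[
U=\sum_{i,j}\partial_i\partial_j\Gamma*(\varphi\Psi_{ij})+\sum_i\partial_i\Gamma*\Bigl(\varphi\psi_i-\sum_j\Psi_{ij}\partial_j\varphi\Bigr)+\sum_i\partial_i\Gamma*(U\partial_i\varphi).
\]
Call the three sums $U_1$, $U_2$ and $U_3$. The weak-type $(1,1)$ inequality of Calder\'on and Zygmund (see~\cite[Chapter~II]{Stein}) gives
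\[
\hE\operatorname{Leb}\{|U_1|\ge1/6\}\le C\alpha.
\]
Since $\nabla\Gamma$ is locally integrable,
\[
\hE\int_{\mathcal B_1}|U_2|\le C\bigl(\alpha+R\,\fe(h)/H\bigr).
\]
For $y\in\mathcal B_1$, the kernel $y'\mapsto\partial_i\Gamma(y-y')\partial_i\varphi(y')$ is bounded, Lipschitz and supported in $\mathcal B_3$, uniformly in $y$. Replace it by a constant on each rescaled $\rho$-square. As $\hE|U|\le2$, this shows that
\[
\hE|U_3(y)|\le C(\gamma+\rho/R).
\]

By stationarity, $\hP(T(0)\le H/2)$ is the expected fraction of $\mathcal B_1$ on which $U\le-1/2$. The three estimates bound this by the right side of \eqref{E:gap}. To finish, note that \eqref{E:col} with $F=\1_{\C}$ gives $\hE|T^\infty-\theta T|\le C\alpha H$. Hence
\[
\hP\bigl(T^\infty(0)=0,\ T(0)>H/2\bigr)\le C\alpha.\qedhere
\]
\end{proof}

\section{Proof of Main Theorems}\label{S:main}

We first record a standard consequence of the ergodic theorem. Suppose that $h$ has a stationary, integrable gradient with mean $q$. Then for each $\epsilon>0$ we can write
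\begin{equation}\label{E:dec}
h(x)=q\cdot x+\chi(x)+\phi(x),
\end{equation}
where $\chi$ is stationary and integrable, $\nabla\phi$ is stationary and $\E|\nabla\phi|\le\epsilon$. Indeed, it suffices to let $\phi(x)$ be the average of $h(x')-q\cdot x'$ over $x'\in x+\mathrm B(n)$, with $n$ large. It follows that
\begin{equation}\label{E:divcurl}
\E[f^\xi\cdot\nabla h]=\xi\cdot q,\qquad\xi\in W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:corr}]
We proceed in four steps.

\STEP{1}{Choice of parameters}
For small $\delta>0$, set
\[
\mu:=\delta^{21/20},\qquad w:=\delta^{-1/10},\qquad\rho:=\lceil\delta^{-9/10}\rceil,\qquad R:=\delta^{-19/20}.
\]
Let $h_\delta=\ell+\chi_\delta$, where $\chi_\delta$ is a minimizer for $G(\delta,\mu,w)$. Proposition~\ref{P:cheap} with $\epsilon=1/20$ gives $G(\delta,\mu,w)\le\tau(\nu)+C\delta$. As $V(w/2)=\mu w/8$, it follows that
\begin{equation}\label{E:final}
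\fe(h_\delta)\le C\delta,\qquad\fa(h_\delta)\le C,\qquad\PP\bigl(|\chi_\delta(0)|\ge w/2\bigr)\le C\delta^{1/20}.
\end{equation}
As $\delta\to0$, we have $R\,\fe(h_\delta)\to0$ and $\rho/R\to0$. Since $m\ge3$, also $\lambda\rho^{m/2}\ge\delta^{-1/5}\to\infty$. For fixed $H$ and $s$, Propositions~\ref{P:vol} and~\ref{P:gap} therefore yield
\[
\limsup_{\delta\to0}\hP\bigl(T^\infty(0)=0\bigr)\le C\bigl(\varepsilon(s)+s/H\bigr).
\]
We fix first $s$ and then $H$ so that the right side is less than $\frac12$.

\STEP{2}{The gradient does not vanish}
For $x\in\C$, let $x^+$ be the first vertex of $\C$ above $x$ in its column. If $T^\infty(0)\ge1$, then the column over $0$ contains some $x\in A\cap\C$ with $x^+\notin A$. For a given $x\in\C$, the levels $t\in\R$ with $x\in A$ and $x^+\notin A$ have measure $\min\{H,|h_\delta(x^+)-h_\delta(x)|\}$. So by \eqref{E:MT}, for all small $\delta$,
\begin{equation}\label{E:nonzero}
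\E\Bigl[\1_{\{0\in\C\}}\min\bigl\{H,|h_\delta(0^+)-h_\delta(0)|\bigr\}\Bigr]\ge\frac12.
\end{equation}

\STEP{3}{Passing to the limit}
By \eqref{E:final}, the joint laws of
\[
\bigl(J,\ \1_{\C},\ f^{\xi_0},\dots,f^{\xi_m},\ \nabla h_\delta\bigr)
\]
are tight in the product topology. Take a subsequential limit. It is translation invariant, and all entries but the last retain their joint law. The last entry has the form $\nabla h_0$ and is integrable by Fatou's lemma.

For $i=0,\dots,m$, the non-negative quantity $J|\nabla h_\delta|-f^{\xi_i}\cdot\nabla h_\delta$ has mean $\fe(h_\delta)\to0$. Hence, almost surely,
\begin{equation}\label{E:sat}
f^{\xi_i}\,\nabla h_0=J|\nabla h_0|\quad\text{on every edge},\qquad i=0,\dots,m.
\end{equation}
The integrand in \eqref{E:nonzero} is bounded and almost surely continuous in $(\1_{\C},\nabla h_\delta)$, so \eqref{E:nonzero} holds for $h_0$ as well. Since $\C$ is connected, $\E[J|\nabla h_0|]>0$.

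Now set $h(x):=\E[h_0(x)-h_0(0)\,|\,J]$. Its gradient is a stationary function of~$J$. The flows are functions of $J$, so \eqref{E:sat} gives
\[
f^{\xi_i}\nabla h=\E\bigl[J|\nabla h_0|\,\big|\,J\bigr]\ge J|\nabla h|\ge f^{\xi_i}\nabla h.
\]
Thus $h$ also satisfies \eqref{E:sat}, and $\E[J|\nabla h|]>0$. With $q:=\E\nabla h(0)$, \eqref{E:divcurl} shows that $\xi_i\cdot q=\E[J|\nabla h|]$ for all $i=0,\dots,m$. So $q$ is orthogonal to all the $v_i$, and it is a positive multiple of $\nu$. After multiplying $h$ by a constant, we have $q=\nu$ and $\E[J|\nabla h|]=\xi_0\cdot\nu=\tau(\nu)$.

\STEP{4}{Minimality of the level sets}
Let $S:=\{h>t\}$. On each edge of $\partial S$, the sign of $\nabla\1_S$ is that of $\nabla h$. So \eqref{E:sat} gives $f^{\xi_0}\nabla\1_S=J|\nabla\1_S|$ on every edge. If $S\triangle S'$ is finite, then
\[
\sum_eJ_e\bigl(|\nabla\1_{S'}(e)|-|\nabla\1_S(e)|\bigr)\ge\sum_ef^{\xi_0}(e)\,\nabla(\1_{S'}-\1_S)(e)=0,
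\]
because $f^{\xi_0}$ is divergence-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cuts}]
Let $h$ be as in Theorem~\ref{T:corr} and set $S_t:=\{h>t\}$. Consider the decomposition \eqref{E:dec}. By the ergodic theorem, the averages of $|\chi|$ over $\mathrm B(n)$ stay bounded, and those of $|\nabla\phi|$ converge to a number at most $\epsilon$. The Poincar\'e inequality, summed over dyadic boxes, then shows that the average of $|\phi|$ over $\mathrm B(n)$ is eventually at most $C\epsilon n$. As $\epsilon$ is arbitrary,
\[
n^{-d-1}\sum_{x\in\mathrm B(n)}|h(x)-\nu\cdot x|\longrightarrow0\qquad\text{almost surely}.
\]
This gives (2) for all $t$ at once.

Since $\C$ has density $\theta$ in both half-spaces, (2) implies that $\C\cap S_t$ and $\C\setminus S_t$ are infinite. Each $S_t$ is a ground state, so (1) holds.

An edge belongs to some $\partial S_t$ exactly when $\nabla h$ does not vanish on it. Thus (3) follows from $\E[J|\nabla h|]>0$ and the ergodic theorem.

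Finally, compare a ground state $S$ with $S\cup\mathrm B(n)$. This shows that $\partial S$ has $O(n^{d-1})$ edges of positive capacity in $\mathrm B(n)$. The edges of $\C$ on which $\nabla h\ne0$ have positive density, since $\nabla h$ is stationary and $h$ is not constant on $\C$. So there must be infinitely many distinct sets $S_t\cap\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dich}]
Let $\nu$ be a coordinate vector or $(1,\dots,1)$. The face of $W$ with normal $\nu$ is the subdifferential of $\tau$ at $\nu$. The differences of its points span a subspace of $\nu^\perp$ that is invariant under all lattice symmetries fixing $\nu$. In both cases these symmetries act irreducibly on $\nu^\perp$. Hence the face is either a point or a facet. If (2) fails, then $W$ has a facet and Theorem~\ref{T:cuts} applies.
\end{proof}

\end{document}
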